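\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dv}{\mathrm{div}}

\begin{document}

\title[The curves $\cS_8$ and $\cR_3$ are not Hermitian quotients]
{A short proof that the curves $\cS_8$ and $\cR_3$ are not Galois covered by the Hermitian curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems in a paper of Montanucci and Zini: the Suzuki curve $\cS_8$ is not a quotient of the Hermitian curve $\cH_{64}$, and the Ree curve $\cR_3$ is not a quotient of $\cH_{27}$. The same three cases settle both curves and replace an analysis of $41$ group orders. No classification of subgroups of unitary groups and no computer calculation is used. The proof also covers quotients of $\cH_{64}$ of genus $14$ that the original analysis missed.
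\end{abstract}

\maketitle

\section{Introduction}

A curve of genus $g$ over $\F_{q^2}$ (projective, nonsingular and absolutely irreducible) has at most $q^2+1+2gq$ rational points, and it is \emph{maximal} when it has exactly that many. The basic example is the Hermitian curve $\cH_q$. Maximality passes to subcovers \cite[Prop.~6]{L}, so each subgroup $G$ of $\aut(\cH_q)=\PGU(3,q)$ yields a maximal curve $\cH_q/G$. These quotients are said to be \emph{Galois covered} by $\cH_q$.

Garcia and Stichtenoth \cite{GS} showed that some maximal curves do not arise in this way, and Giulietti and Korchm\'aros \cite{GK} found maximal curves admitting no covering by $\cH_q$ at all. Further results of both kinds are in \cite{DM,GMQZ,MW}. The Suzuki curve $\cS_8$ is maximal over $\F_{64^2}$ and the Ree curve $\cR_3$ over $\F_{27^2}$. For these curves, the main results of Montanucci and Zini \cite{MZ} are as follows. They attribute the second to unpublished work of Rains and Zieve.

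\begin{theorem}\label{suzuki}
No quotient $\cH_{64}/G$ is isomorphic to $\cS_8$ over $\overline\F_2$.
\end{theorem}

\begin{theorem}\label{ree}
No quotient $\cH_{27}/G$ is isomorphic to $\cR_3$ over $\overline\F_3$.
\end{theorem}

The only earlier proofs we know are those of \cite{MZ}. They examine $34$ and $7$ values of $|G|$, respectively, using the Mitchell--Hartley list of maximal subgroups, a classification of the elements of $\PGU(3,q)$, and MAGMA.

Our argument asks only whether $G$ fixes a point of the plane over $\F_{q^2}$. If it fixes none, we get a contradiction by counting the perspectivities in $G$. If it fixes a point off $\cH_q$, the quotient is a cyclic cover of the line of degree dividing $q+1$, which $\cS_8$ and $\cR_3$ are not. If it fixes a point of $\cH_q$, the covering is totally ramified there, and we get a contradiction by differentiating an equation of the curve.

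Several ingredients come from earlier work. Estimating the different one automorphism at a time is the method of \cite{GSX,DM,MZ}. The estimate in Lemma~\ref{count} is a weak form of \cite[Thm.~2.7]{MZ}, which we prove directly. Automorphisms of the quotient induced by the normalizer of $G$ are used in \cite{MZ} for $|G|=117$ and $|G|=16$. The parameters in Lemma~\ref{on} come from \cite{GSX}. The closest relative we know of the differentiation argument, Lemma~\ref{derivative}, is \cite[Sect.~3]{MW}, where functions on a subcover are also written as polynomials of small degree on $\cH_q$. The contradiction there comes from algebraic relations, and here from a differential.

Section~\ref{prelim} recalls standard facts on the three curves and proves five lemmas. Theorems~\ref{suzuki} and~\ref{ree} are deduced in Sections~\ref{secS} and~\ref{secR}. Section~\ref{secE}, which the proofs do not use, exhibits two quotients of genus $14$ that are missed in the arXiv version of \cite{MZ}.

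\section{Preliminary results}\label{prelim}

We work over the algebraic closure of $\F_q$, of characteristic $p$. The following facts are standard. See \cite[Sect.~6.4]{Sti} and \cite[Sect.~2]{GSX} for $\cH_q$, \cite{HS,Pe,HaP} and \cite[Ch.~12]{HKT} for the other two curves, and \cite{Atlas} for the element orders.

\begin{itemize}
\item The nonsingular plane curve $\cH_q:y^q+y=x^{q+1}$ has one point $P_\infty$ at infinity, and $\dv(dx)=(q+1)(q-2)P_\infty$. The pole orders of $x$ and $y$ are $q$ and $q+1$. The space $L(NP_\infty)$ is spanned by the monomials $x^iy^j$ with $qi+(q+1)j\le N$. The automorphism group $\PGU(3,q)$ has order $q^3(q^3+1)(q^2-1)$ and is transitive on $\cH_q(\F_{q^2})$. The stabilizer of $P_\infty$ consists of the maps
\[
[a,b,c]:(x,y)\mapsto(ax+b,\;a^{q+1}y+ab^qx+c),
\]
where $a,b,c\in\F_{q^2}$, $a\ne0$ and $c^q+c=b^{q+1}$.

\item The curve $\cS_8:t^8+t=s^{10}+s^3$ has genus $14$. The functions $s$ and $t$ have a single pole $O$, of order $8$ and $10$. The automorphism group is $Sz(8)$ and is defined over $\F_8$. Its element orders are $1,2,4,5,7,13$.

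\item The curve $\cR_3:t^3-t=s^4-s^2,\ z^3-z=s(t^3-t)$ has genus $15$ and $28$ points over $\F_3$. The functions $s$ and $t$ have a single pole $O$, of order $9$ and $12$. The automorphism group is $Ree(3)\cong\mathrm{P\Gamma L}(2,8)$ and is defined over $\F_3$. Its element orders are $1,2,3,6,7,9$.
\end{itemize}

On both $\cS_8$ and $\cR_3$ we have $\dv(ds)=(2g-2)O$, and a Sylow $p$-subgroup of the automorphism group fixes $O$ and acts freely on all other points. By Sylow's theorem,
\begin{equation}\label{orbit}
\text{a point fixed by an automorphism of order $p$ is in the orbit of $O$.}
\end{equation}

From now on $q\in\{27,64\}$. Since $3\nmid q+1$, we may identify $\PGU(3,q)$ with the matrix group $\SU(3,q)$, whose only scalar matrix is the identity. Points and lines of the plane are called \emph{rational} if they are defined over $\F_{q^2}$. A subgroup fixing a rational line also fixes a rational point, namely its pole under the unitary polarity. The pole is on $\cH_q$ exactly when the line is a tangent.

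A \emph{perspectivity} is an element with an eigenspace of dimension exactly $2$. Equivalently, its minimal polynomial has degree $2$. In particular every involution is a perspectivity.

Let $G\le\SU(3,q)$ and let $\pi:\cH_q\to\cX=\cH_q/G$ be the quotient map. We assume that $\cX$ has genus $g\ge2$, and we write $r$ for the number of perspectivities in $G$.

\begin{lemma}\label{count}
We have $(2g-2)|G|\le(q+1)(q-2-r)<(2g+1)|G|$.
\end{lemma}

\begin{proof}
The formulas of Riemann--Hurwitz and Hilbert \cite[Thms.~3.4.13 and 3.8.7]{Sti} give
\[
(q+1)(q-2)-(2g-2)|G|=\sum_{1\ne\sigma\in G}i(\sigma),\qquad
i(\sigma)=\sum_{\sigma P=P}v_P(\sigma^*u_P-u_P),
\]
where $u_P$ is a local parameter at $P\in\cH_q$. Thus $i(\sigma)$ is the length of the intersection of $\cH_q$ with the fixed-point scheme of $\sigma$ in the plane. That scheme is defined by the $2\times2$ minors of $(\mathbf x,\sigma\mathbf x)$, where $\mathbf x$ is the vector of homogeneous coordinates.

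If $\sigma$ is a perspectivity, then $\sigma\mathbf x=\lambda\mathbf x+A(\mathbf x)\mathbf c$ for a linear form $A$ and a vector $\mathbf c$. The minors generate $A$ times the ideal of the point $\mathbf c$. The line $A=0$ contributes $q+1$ to $i(\sigma)$, and the point contributes $0$ or $1$.

Any other $\sigma\ne1$ has minimal polynomial $f$ of degree $3$, so it is similar to the companion matrix of $f$. In suitable coordinates its fixed-point scheme is $\{(1:\xi:\xi^2)\mid f(\xi)=0\}$, of length $3$. Hence $i(\sigma)\le3$.

It follows that $(q+1)r\le\sum i(\sigma)<(q+1)r+3|G|$, which is the assertion.
\end{proof}

\begin{lemma}\label{none}
Suppose that $r>0$, that $G$ has a nontrivial abelian normal subgroup $N$, and that $G$ fixes no rational point of the plane. Then there is a prime $\ell\mid q+1$ such that $3\ell^2$ divides $|G|$ and $r\ge3(\ell-1)$. If $|G|=3\ell^2$, then $r<\ell^2$.
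\end{lemma}

\begin{proof}
Note that $G$ fixes no rational line either. We may assume that $|N|$ is a prime power. If $N$ were a $p$-group, its fixed vectors would give a $G$-invariant rational point or line. So $N$ is diagonalizable, and it is not scalar. Its common eigenspaces are permuted by $G$ and by the Frobenius map over $\F_{q^2}$. If there were two, the one of dimension $1$ would be rational and $G$-invariant. So there are three, say $P_1,P_2,P_3$. Take them as coordinate points, and let $T\supseteq N$ be the normal subgroup of diagonal matrices in $G$.

Let $\rho\in G$ be a perspectivity. A matrix permuting the $P_i$ cyclically has a cyclic vector, so it is not a perspectivity. After renumbering, therefore, either $\rho$ is diagonal with $P_3$ as its only eigenspace of dimension $1$, or $\rho$ interchanges $P_1$ and $P_2$. In both cases $\rho$ singles out $P_3$ among the $P_i$. Since $\rho$ commutes with the Frobenius map, $P_3$ is rational. Its $G$-orbit then spans the plane, so $G$ is transitive on the $P_i$.

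We may take $\rho\in T$. Indeed, by transitivity $T$ contains some $\tau=\diag(a,b,c)$ with $c\ne1$. If $\rho$ interchanges $P_1$ and $P_2$, we replace it by the perspectivity
\[
\tau\rho\tau\rho^{-1}=\diag(c^{-1},c^{-1},c^2).
\]
Passing to a power, we get $\rho=\diag(\lambda,\lambda,\lambda^{-2})$ of prime order $\ell$. The map $\mu\mapsto\mu^{-q}$ permutes the eigenvalues of a unitary matrix and preserves their multiplicities. Hence $\lambda^{q+1}=1$ and $\ell\mid q+1$.

The conjugates of $\langle\rho\rangle$ are three distinct subgroups of order $\ell$ in the abelian group $T$. So $r\ge3(\ell-1)$ and $\ell^2$ divides $|T|$, while $3$ divides $[G:T]$. If $|G|=3\ell^2$, every element outside $T$ permutes the $P_i$ cyclically, and $r<|T|=\ell^2$.
\end{proof}

\begin{lemma}\label{off}
Suppose that $G$ fixes a rational point off $\cH_q$. Then $\cX$ has an automorphism $\alpha$ of order $n>1$ such that $n\mid q+1$ and $\cX/\langle\alpha\rangle$ has genus $0$. If $n$ is prime, $\alpha$ has exactly
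\[
k=2+\frac{2g}{n-1}
\]
fixed points. If, in addition, $(\cX,\alpha)$ has a model over $\F_e$ and $e$ is a primitive root modulo $n$, then $n-1$ divides $k$.
\end{lemma}

\begin{proof}
In a suitable orthonormal basis, the fixed point is $(0:0:1)$, the curve is $X_0^{q+1}+X_1^{q+1}+X_2^{q+1}=0$, and $G$ is block diagonal. So $G$ commutes with the cyclic group $C$ of maps $X_2\mapsto\zeta X_2$, where $\zeta^{q+1}=1$. The quotient $\cH_q/C$ is the line with coordinates $(X_0:X_1)$. A generator of $C$ therefore induces the required $\alpha$, and $n>1$ because $g>0$. For prime $n$, the Riemann--Hurwitz formula reads $2g-2=-2n+k(n-1)$.

At each fixed point, $\alpha$ acts on the tangent line by a primitive $n$-th root of unity. The Frobenius map over $\F_e$ permutes the fixed points and raises these roots to the $e$-th power. If $e$ is a primitive root modulo $n$, all $n-1$ roots thus occur equally often.
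\end{proof}

When $G$ fixes $P_\infty$, let $m$, $v$, $w$ be the respective orders of the groups
\[
\{a\mid[a,b,c]\in G\},\qquad\{b\mid[1,b,c]\in G\},\qquad\{c\mid[1,0,c]\in G\}.
\]
The first is multiplicative and the others are additive. Thus $m\mid q^2-1$, the numbers $v$ and $w$ are powers of $p$, and $|G|=mvw$.

\begin{lemma}\label{on}
Suppose that $G$ fixes $P_\infty$ and fixes no rational point off $\cH_q$.
\begin{itemize}
\item[(i)] We have $v>1$. If $p=2$, then also $w>1$.
\item[(ii)] We have $m\mid v-1$. A prime dividing $m$ but not $q+1$ divides $w-1$.
\item[(iii)] If $m\mid q+1$, then an automorphism of $\cX$ of order $p$ fixes $\pi(P_\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $v=1$, the maps $x\mapsto ax+b$ induced by $G$ form a cyclic group without nontrivial translations, so they fix some $x_0\in\F_{q^2}$. Then $G$ fixes the pole of the non-tangent line $x=x_0$, contrary to the hypothesis. For $p=2$ we have $[1,b,c]^2=[1,0,b^{q+1}]$. This proves (i).

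Conjugation by $[a,*,*]$ sends $[1,b,*]$ to $[1,ab,*]$ and $[1,0,c]$ to $[1,0,a^{q+1}c]$. Counting orbits on the nonzero values of $b$ and of $c$ gives (ii).

If $m\mid q+1$, the same formula shows that $G$ commutes with the elementary abelian group $Z=\{[1,0,c]\mid c^q+c=0\}$. Since $\cH_q/Z$ is the $x$-line and $g>0$, some element of $Z$ lies outside $G$. It induces the automorphism in (iii).
\end{proof}

\begin{lemma}\label{derivative}
Suppose that $G$ fixes $P_\infty$, and put $O=\pi(P_\infty)$. Let $t$ be a function on $\cX$ with pole divisor $nO$, such that $dt$ is nonzero and regular everywhere. Then $dt$ has fewer than $n$ zeros outside $O$, counted with multiplicity.
\end{lemma}

\begin{proof}
Put $N=n|G|$. On $\cH_q$ the function $t$ has pole divisor $NP_\infty$. So $t=F(x,y)$ for a polynomial $F$ whose monomials have pole order at most $N$. As $dy=x^q\,dx$, we get
\[
dt=h\,dx,\qquad h=F_x+x^qF_y,
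\]
where the partial derivative $F_x$ lies in $L((N-1)P_\infty)$. Since $\pi$ is separable, $dt$ remains nonzero and regular on $\cH_q$. Hence $h\ne0$ has pole order at most $(q+1)(q-2)<q^2$.

Suppose that $dt$ has at least $n$ zeros on $\cX\setminus\{O\}$. Then $h$ has at least $N$ zeros, so its pole order is at least $N$. Therefore $x^qF_y=h-F_x$ is nonzero and has the same pole order as $h$. But a nonzero polynomial function divisible by $x^q$ has pole order at least $q^2$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{suzuki}}\label{secS}

Assume that $\cH_{64}/G\cong\cS_8$. Lemma~\ref{count} becomes
\[
26|G|\le65(62-r)<29|G|.
\]
In particular $|G|\le155$, and
\begin{equation}\label{small}
r\le24\quad\Longrightarrow\quad|G|>85.
\end{equation}
If $r=0$, then $G$ has no involutions, so $|G|$ is odd and $139\le|G|\le155$. No such number divides $|\SU(3,64)|=2^{18}\cdot3^2\cdot5^2\cdot7\cdot13^2\cdot37\cdot109$. Hence $r>0$.

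\smallskip
{\bf Case 1: $G$ fixes no rational point of the plane.}
Since $|G|<168$, a minimal normal subgroup of $G$ is either abelian or isomorphic to $A_5$.

If it is abelian, Lemma~\ref{none} applies, and $\ell=5$ because $3\cdot13^2>155$. So $75$ divides $|G|$, and $r\ge12$ gives $|G|\le125$. Then $|G|=75$ and $r\le24$, against \eqref{small}.

If it is $A_5$, its involutions give $r\ge15$, so $|G|<120$ and $G\cong A_5$. Every element of $G$ is then conjugate to its inverse. The repeated eigenvalue of a perspectivity therefore satisfies $\lambda=\lambda^{-1}$, that is, $\lambda=1$. Having determinant $1$, such a perspectivity $\sigma$ satisfies $(\sigma-1)^2=0$, so it is an involution. Thus $r=15$, against \eqref{small}.

\smallskip
{\bf Case 2: $G$ fixes a rational point off $\cH_{64}$.}
In Lemma~\ref{off}, the element orders of $Sz(8)$ leave $n=5$ or $n=13$. For $n=13$, $k$ is not an integer. For $n=5$, $k=9$ is not divisible by $4$, although $8$ is a primitive root modulo $5$.

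\smallskip
{\bf Case 3: $G$ fixes a rational point on $\cH_{64}$ and none off it.}
We may assume that this point is $P_\infty$, and we apply Lemma~\ref{on}.

Suppose that $m\nmid65$. As $m\mid63\cdot65$, one of the primes $3$, $7$ divides $m$. It then divides both $v-1$ and $w-1$, which are positive. Now $mvw\le155$ forces $v=w=4$ and $m=3$, so $|G|=48$. The $32$ elements with $a\ne1$ are represented by matrices with three distinct eigenvalues $1,a,a^2$. Hence $r\le15$, against \eqref{small}.

So $m\mid65$. By Lemma~\ref{on}(iii) and \eqref{orbit}, we may assume that $\pi(P_\infty)=O$. The equation of $\cS_8$ gives
\[
dt=s^2\,ds.
\]
This differential has $16$ zeros outside $O$ and order $26-16\ge0$ at $O$. Since $t$ has pole order $10$, Lemma~\ref{derivative} is violated. \qed

\section{Proof of Theorem \ref{ree}}\label{secR}

Assume that $\cH_{27}/G\cong\cR_3$. Lemma~\ref{count} becomes
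\begin{equation}\label{countR}
28|G|\le28(25-r)<31|G|.
\end{equation}
In particular $|G|\le25-r$. If $r=0$, then $|G|$ is odd and so equals $23$ or $25$. Neither divides $|\SU(3,27)|=2^5\cdot3^9\cdot7^2\cdot13\cdot19\cdot37$. Hence $r>0$.

\smallskip
{\bf Case 1: $G$ fixes no rational point of the plane.}
Since $|G|\le25$, the group $G$ is solvable and Lemma~\ref{none} applies with $\ell=2$. So $12$ divides $|G|$, and $r\ge3$ gives $|G|\le22$. Then $|G|=12$ and $r=3$, against \eqref{countR}.

\smallskip
{\bf Case 2: $G$ fixes a rational point off $\cH_{27}$.}
In Lemma~\ref{off}, the element orders of $Ree(3)$ leave $n=2$ or $n=7$. For $n=2$, the curve $\cR_3$ would be a double cover of the line over $\F_3$, with at most $8$ points over $\F_3$ instead of $28$. For $n=7$, $k=7$ is not divisible by $6$, although $3$ is a primitive root modulo $7$.

\smallskip
{\bf Case 3: $G$ fixes a rational point on $\cH_{27}$ and none off it.}
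We may assume that this point is $P_\infty$. Lemma~\ref{on} and $mv\le25$ give $v\in\{3,9\}$ and $m\le2$, so $m\mid28$. By Lemma~\ref{on}(iii) and \eqref{orbit}, we may assume that $\pi(P_\infty)=O$. The first equation of $\cR_3$ gives
\[
dt=-(s^3+s)\,ds.
\]
This differential has $27$ zeros outside $O$ and order $28-27\ge0$ at $O$. Since $t$ has pole order $12$, Lemma~\ref{derivative} is violated. \qed

\section{Galois subcovers of $\cH_{64}$ of genus $14$}\label{secE}

The arXiv version of \cite{MZ} asserts that $\cH_{64}/G$ can have genus $14$ only when $|G|=117$. At least two other orders occur. Choose $c_0\in\F_{64}\setminus\F_4$ and put
\begin{align*}
G_1&=\{[a,0,c]\mid a^{13}=1,\ c\in\F_8\},\\
G_2&=\{[1,b,c]\mid b,c\in\F_{16},\ c^4+c=b^5\}\times\langle[1,0,c_0]\rangle.
\end{align*}

\begin{proposition}
The groups $G_1$ and $G_2$ have orders $104$ and $128$, and both quotients $\cH_{64}/G_i$ have genus $14$.
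\end{proposition}

\begin{proof}
Both are subgroups of the stabilizer of $P_\infty$; for $G_2$, note that $\xi^{64}=\xi^4$ on $\F_{16}$. Their parameters $(m,v,w)$ are $(13,1,8)$ and $(1,16,8)$. By \cite[Sects.~2--4]{GSX}, the quotient of $\cH_q$ by a subgroup of this stabilizer has genus
\[
\frac{(q-w)\bigl(q-(\gcd(m,q+1)-1)v\bigr)}{2mvw},
\]
which is $14$ in both cases.
\end{proof}

In that version, the order $104$ is discarded by \cite[Lemma~2.6]{MZ}, to which $G_1$ is a counterexample. The order $128$ is discarded by taking $i(\sigma)=1$ for the elements of order $4$. With the correct value $2$, the different has degree $7\cdot66+120\cdot2=4030-26\cdot128$, as genus $14$ requires. We have not checked these two points against the journal version. In Section~\ref{secS}, the group $G_1$ falls under Case~2 and $G_2$ under Case~3.

\end{document}
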